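\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}

\title{\bf The unique anomaly-free model of three standard families\\ with four dark matter partners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine how sterile neutrinos and neutral dark matter fermions can share gauge multiplets with quarks and leptons when no new charged fermions are added. For any number of families and of neutral fermions, and with abelian factors allowed, we classify the part of an anomaly-free gauge algebra that is generated by the Standard Model. For three families at most four neutral fermions can enter the multiplets of the known particles. The $SO(10)_X$ symmetry proposed earlier for such a set of four cannot be gauged together with the Standard Model. The limit is attained in exactly one way, with the symmetry $SU(5)\times SU(5)\times SU(3)\times SU(2)\times SU(2)\times U(1)$. Exact sum rules for the transitions between standard and dark matter particles are also obtained.

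\section{Introduction}
\label{Section1}
The Standard Model (SM) describes three families of quarks and leptons by the gauge group $SU(3)_c\times SU(2)_L\times U(1)_Y$. Neutrino masses and dark matter suggest that there are also fermions neutral under this group. A larger gauge group can relate them to the known particles. In the Pati--Salam model \cite{PS}, in $SO(10)$ \cite{Fritzsch,Georgi} and in flipped $SU(5)$ \cite{flipped}, each family acquires one neutral partner. Khruschov \cite{Khruschov} proposed to go further and to join the left chiral states of the three families with \emph{four} neutral fermions in a $16$ of a new group $SO(10)_X$. The four were a sterile neutrino, a light dark matter particle and a heavy pair. The anomalies of the combined $SO(10)_X$ and SM symmetry were not examined there.

The closest general results are computer classifications. Allanach, Gripaios and Tooby-Smith \cite{AGT} listed the 340 semisimple anomaly-free extensions of the SM for three families and three singlets. They noted that no method was known for general algebras with abelian summands. Gomes, Ruhdorfer and Tooby-Smith \cite{GRT} extended the semisimple algorithm to any given fermion content, and applied it to three families with four singlets. Some of the resulting models are developed in Ref.~\cite{DT}. Extensions by a single $U(1)$ are treated in Ref.~\cite{U1}.

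In the present paper an analytic classification is given for all numbers of families and singlets at once, without assuming semisimplicity. It shows that $SO(10)_X$ is excluded, that the number four of Ref.~\cite{Khruschov} is nevertheless attainable and is the largest possible, and that only one symmetry attains it. This symmetry necessarily has an abelian factor, so it lies outside the lists of Refs.~\cite{AGT,GRT}. To our knowledge it has not been considered before.

Section~\ref{Section2} presents the model, the main theorem and a chain of symmetry breakings. The classification is derived in Section~\ref{Section3}, and the main theorem is deduced from it in Section~\ref{Section4}. Section~\ref{Section5} deals with masses and mixing, and Section~\ref{Section6} sums up.

\section{Families of standard and dark matter particles and their gauge symmetry}
\label{Section2}
We write all fermions as left chiral states. A family consists of
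\[
Q=(3,2)_{1/6},\quad u=(\bar3,1)_{-2/3},\quad d=(\bar3,1)_{1/3},\quad l=(1,2)_{-1/2},\quad e=(1,1)_1 .
\]
Sterile neutrinos and dark matter fermions are singlets $\nu=(1,1)_0$. For $N$ families and $n$ singlets the space of fermions is $V=\bigoplus_A R_A\otimes F_A$. Here $R_A$ is the SM representation of the species $A$, and the flavour space $F_A$ has dimension $N$, or $n$ for $A=\nu$.

A gauge algebra is any Lie subalgebra of $u(V)$ containing the SM algebra. We work with its complexification $\g$, which is reductive and closed under Hermitian conjugation, and keep the names of the compact forms. We call $\g$ \emph{admissible} if it has no triangle anomaly:
\begin{equation}
\Tr X\{X',X''\}=0\qquad\text{for all }X,X',X''\in\g .
\label{anom}
\end{equation}

Let $\g_v$, the \emph{visible algebra}, be the ideal of $\g$ generated by the SM algebra. It is the sum of the simple ideals $\s$ that do not commute with the SM, and of the line through the central part $Y_0$ of the hypercharge $Y=Y_0+\sum_\s Y_\s$. A complementary ideal commutes with $\g_v$. It contains horizontal and hidden symmetries. By a \emph{multiplet} of fermions we mean an irreducible $\g_v$-submodule of $V$.

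A singlet is a \emph{partner} if it lies in the smallest $\g$-invariant subspace containing all quarks and leptons. Let $k$ be the number of independent partners. The orthogonal complement of this subspace is the largest $\g$-invariant space of singlets, which is the space annihilated by $\g_v$. Hence $k$ is the number of singlets in non-trivial multiplets, and it depends only on $\g_v$.

Consider the group
\begin{equation}
G=SU(5)_F\times SU(5)_C\times SU(3)'\times SU(2)_L\times SU(2)_R\times U(1)_{Y_0}
\label{G}
\end{equation}
with the following 49 fermions:
\begin{equation}
\begin{array}{ll@{\qquad\quad}ll}
(10,1,1,1,1)_{1/5} & Q,\,d,\,n_F & (\bar5,1,1,1,1)_{-3/5} & u,\,l\\[2pt]
(1,5,1,2,1)_{-1/10} & Q,\,l,\,l & (1,1,3,2,1)_{1/6} & Q\\[2pt]
(1,\bar5,1,1,1)_{-2/5} & u,\,n_1,\,n_2 & (1,1,\bar3,1,2)_{-1/6} & u,\,d\\[2pt]
(1,\bar5,1,1,1)_{3/5} & d,\,e,\,e & (1,1,1,1,2)_{1/2} & e,\,n_R .
\end{array}
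\label{model}
\end{equation}
Colour is the diagonal $SU(3)$ of the first three factors. Weak isospin is diagonal in $SU(5)_F\times SU(2)_L$. The hypercharge is $Y=Y_0+Y_F+Y_C+T_{3R}$, where
\[
Y_F={\rm diag}\left(\tfrac1{15},\tfrac1{15},\tfrac1{15},-\tfrac1{10},-\tfrac1{10}\right),\qquad
Y_C={\rm diag}\left(\tfrac4{15},\tfrac4{15},\tfrac4{15},-\tfrac25,-\tfrac25\right).
\]
The content is three families and four partners $n_F,n_R,n_1,n_2$.

The non-abelian cubic anomalies cancel by inspection. The mixed anomalies of $Y_0$ with the five simple factors are proportional to
\[
\tfrac35-\tfrac35,\qquad -\tfrac2{10}-\tfrac25+\tfrac35,\qquad \tfrac26-\tfrac26,\qquad -\tfrac5{10}+\tfrac36,\qquad -\tfrac36+\tfrac12 ,
\]
and all vanish. Also $\Tr Y_0=0$ and $\Tr Y_0^3=-1+\frac34+\frac14=0$. There are eight doublets of $SU(2)_L$ and four of $SU(2)_R$, so the Witten anomalies \cite{Witten} are absent.

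\begin{theorem}
\label{main}
Let $N=3$, let $n$ be arbitrary and let $\g$ be admissible.
\begin{enumerate}
\item[(a)] There are at most four partners.
\item[(b)] There are four if and only if $\g_v$ is the algebra of $G$ acting as in (\ref{model}), up to a change of flavour bases. If in addition $n=4$, then $\g=\g_v$.
\item[(c)] No subalgebra of $\g$ acts irreducibly on a space containing an active neutrino and four independent singlets. In particular, $SO(10)_X$ of Ref.~\cite{Khruschov} is not contained in any admissible symmetry.
\end{enumerate}
\end{theorem}

The group $G$ can be reduced to the SM along the chain
\begin{eqnarray}
G&\to& SU(3)_c\times SU(2)_W\times SU(2)_R\times SU(2)_H\times U(1)\nonumber\\
&\to& SU(3)_c\times SU(2)_W\times SU(2)_H\times U(1)_Y\nonumber\\
&\to& SU(3)_c\times SU(2)_W\times U(1)_Y ,
\label{chain}
\end{eqnarray}
where $SU(2)_W$ is the SM weak isospin. For the first step take scalars $(5,1,\bar3,1,1)_{-1/15}$, $(5,1,1,2,1)_{1/10}$ and $(1,5,\bar3,1,1)_{-4/15}$, with vacuum values equal to unit matrices in the colour and weak blocks. A generator $(A_F,A_C,A',A_L,A_R,zY_0)$ preserves them exactly when
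\[
A_F={\rm diag}\left(A'+\tfrac z{15},\,A_L-\tfrac z{10}\right),\qquad
A_C={\rm diag}\left(A'+\tfrac{4z}{15},\,A_H-\tfrac{2z}5\right),
\]
with an arbitrary traceless $2\times2$ matrix $A_H$. The other two steps are produced by scalars with the quantum numbers of $n_R$ and of $n_1$. In all, 51 gauge bosons become massive.

\section{Classification of anomaly-free symmetries}
\label{Section3}
In this section $N$ and $n$ are arbitrary. We call $Q,l$ the \emph{left} species and $u,d,e,\nu$ the \emph{right} species.

We use one classical result \cite{Satake,Deligne}. Let $\s$ be simple, and let a semisimple element $H\in\s$ have exactly two eigenvalues, differing by 1, in an irreducible representation $U$. Then, up to isomorphism, $(\s,H,U)$ is in the following list:
\begin{equation}
\begin{array}{l|l|l}
\s & H\text{ in the defining representation} & U\\ \hline
su(h),\ h\ge3 & \text{two levels, of sizes }r\text{ and }h-r & h,\ \bar h;\ \text{any }\Lambda^j\text{ if }r=1\\
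sp(2r),\ r\ge1 & \pm\frac12 & 2r\\
so(2r),\ r\ge5 & \pm\frac12 & 2r\\
so(h),\ h\ge7 & 1,0,\dots,0,-1 & \text{spinors}
\end{array}
\label{list}
\end{equation}
Here $sp(2)=su(2)$, and the upper level is named first.

\begin{theorem}
\label{class}
If $\g$ is admissible, every simple ideal of $\g_v$ is of one of four kinds.
\begin{enumerate}
\item[(U)] A \emph{unifying} ideal is $su(5)$ acting on copies of $(Q,u,e)+(d,l)$, flipped $su(5)$ acting on copies of $(Q,d,\nu)+(u,l)$, or $so(10)$ acting on copies of the $16$. No other simple ideal of $\g_v$ acts on these states.
\item[(C)] A \emph{colour} ideal is $su(3p+q)$ with $p\ge1$, $q\ge0$. For some $m\ge1$ it acts on $2m$ fundamentals $W$, which form $m$ copies of $pQ+ql$, on $m$ antifundamentals $pu+q\nu$, and on $m$ antifundamentals $pd+qe$.
\item[(L)] A \emph{weak} ideal acts only on left species, through representations (\ref{list}), with $H$ its component of $T_3$. In the first row $h=2r$, and in the third row $r$ is even.
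\item[(R)] A \emph{hypercharge} ideal acts only on right species, through representations (\ref{list}), with $H=Y_\s$. The upper level consists of $d$ or $e$, the lower one of $u$ or $\nu$.
\end{enumerate}
Apart from those in (U), the multiplets have the form $W\otimes U_L$, $U_L$, $W^*\otimes U_R$, $W^*$, $U_R$, or are a single $e$ or $\nu$. Here $U_L$ and $U_R$ belong to one weak or one hypercharge ideal. Let such an ideal act on $3P_U$ coloured and $L_U$ colourless copies of each $U$. Then
\begin{equation}
\sum_U I(U)\,(P_U-L_U)=0,\qquad \sum_U A(U)\,(3P_U+L_U)=0 ,
\label{cond}
\end{equation}
where $I$ is the Dynkin index and $A$ the cubic anomaly coefficient. Conversely, every such system of multiplets that contains $N$ families and satisfies (\ref{cond}) defines an admissible algebra.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Quantum numbers and couplings of gauge bosons}
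The algebra $\g$ is an SM-submodule of ${\rm End}\,V$, so it splits into SM representations.

\begin{lemma}
\label{bosons}
Besides $(1,1)_0$, only the following representations and their conjugates can occur in $\g$. They are those of the adjoint of the usual $so(10)$.
\begin{equation}
\begin{array}{ll@{\qquad}ll}
(8,1)_0 & Q\to Q,\ u\to u,\ d\to d & (3,1)_{2/3} & l\to Q,\ d\to e,\ u\to\nu\\
(1,3)_0 & Q\to Q,\ l\to l & (3,2)_{-5/6} & e\to Q,\ Q\to u,\ d\to l\\
(1,1)_1 & u\to d,\ \nu\to e & (3,2)_{1/6} & \nu\to Q,\ Q\to d,\ u\to l
\end{array}
\label{types}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Decompose all the spaces ${\rm Hom}(R_A,R_B)$. The representations in (\ref{types}) occur in the transitions shown, once in each. Up to conjugation, the remaining non-trivial ones are
\[
\begin{array}{lll}
(8,3)_0:\ Q\to Q, & (8,1)_1:\ u\to d, & (3,3)_{2/3}:\ l\to Q,\\
(3,1)_{5/3}:\ u\to e, & (3,1)_{-1/3}:\ d\to\nu, & (6,2)_{5/6}:\ u\to Q,\\
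(6,2)_{-1/6}:\ d\to Q, & (1,2)_{-1/2}:\ \nu\to l, & (1,2)_{-3/2}:\ e\to l .
\end{array}
\]
Each of these occurs in just one transition $A\to B$. For such a generator, $\Tr Y\{X,X^\dagger\}=(Y_A+Y_B)\Tr X^\dagger X$. In all nine cases $Y_A+Y_B\neq0$, so (\ref{anom}) gives $X=0$. $\square$

\medskip
Let $t_\alpha$ be the generators of $so(10)$, acting on $16=\bigoplus_AR_A$, that form one of the representations (\ref{types}). Any copy of this representation in $\g$, called a \emph{boson} below, has components
\[
X_\alpha=\sum_{A\to B}t_\alpha|_{A\to B}\otimes x_{BA},
\]
with flavour matrices $x_{BA}:F_A\to F_B$.

\begin{lemma}
\label{norms}
For each boson, $\Tr x_{BA}^\dagger x_{BA}$ is the same for all its transitions in (\ref{types}). In particular, a boson is determined by any one of its flavour matrices.
\end{lemma}

\noindent{\it Proof.} Take $t_\alpha$ to be the generator of a root $\rho=\pm\varepsilon_i\pm\varepsilon_j$ of $so(10)$. It joins four disjoint pairs of weights $(\mu,\mu+\rho)$ of the $16$, with matrix elements of unit modulus. Every transition of the boson occurs among these pairs. For $T$ in the SM Cartan subalgebra,
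\[
0=\Tr T\{X_\alpha,X_\alpha^\dagger\}=\sum_{\rm pairs}(2\mu+\rho)(T)\,\Tr x^\dagger x .
\]
The four vectors $2\mu+\rho$ are the vertices of a regular tetrahedron, centred at zero, in the span of the other three $\varepsilon$'s. The SM Cartan subalgebra is that of $su(5)$, and only multiples of $\varepsilon_1+\dots+\varepsilon_5$ vanish on it. Restriction to it is therefore injective on this span. The only linear relation between the vertices has equal coefficients. $\square$

\subsection{Unifying ideals}
Let a simple ideal $\s$ contain a $(3,2)$ boson. Such bosons and their conjugates span the part $\mathfrak m$ of $\s$ with half-integer isospin. Since $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal, it equals $\s$. For a $(3,2)$ boson of either hypercharge, denote its three flavour matrices by $a,b,c$, in the order of (\ref{types}). Thus $a$ ends on $F_Q$ and $b$ starts from $F_Q$.

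{\it Step 1: relations between flavour matrices.} Let $X,X'$ have the same hypercharge. The $Q\to Q$ block of $[X_\alpha,X_\beta'^\dagger]$ is
\[
t_\alpha t_\beta^\dagger\otimes aa'^\dagger-t_\beta^\dagger t_\alpha\otimes b'^\dagger b .
\]
The operators $t_\alpha t_\beta^\dagger$ span ${\rm End}\,R_Q$ and so have an $(8,3)$ part, while $[t_\alpha,t_\beta^\dagger]$ has none. By Lemma~\ref{bosons},
\begin{equation}
aa'^\dagger=b'^\dagger b=:P(X,X').
\label{rel1}
\end{equation}
The commutator $[X_\alpha,X'_\beta]$ has hypercharge $-5/3$ or $1/3$, so it vanishes. The product $t_\alpha t_\beta=t_\beta t_\alpha$ is non-zero for suitable $\alpha,\beta$ on the path through $Q$. Hence
\begin{equation}
ba'=b'a .
\label{rel2}
\end{equation}

{\it Step 2: $\s$ has one octet and one triplet.} All octets $(8,1)_0$ and triplets $(1,3)_0$ of $\s$ come from the commutators $[X_\alpha,X_\beta'^\dagger]$ of Step 1, whose $Q\to Q$ block is $[t_\alpha,t_\beta^\dagger]\otimes P$. So the $Q$-matrices of the octets and those of the triplets form the same space $\mathcal A$, spanned by the $P(X,X')$. It is closed under conjugation. It is commutative, because the commutator of an octet and a triplet would be an $(8,3)$. It is then closed under products, as the commutator of two triplets shows. Thus $\mathcal A$ is spanned by orthogonal projectors.

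Grade $\s$ by $T_3$. By Lemma~\ref{norms} the top part $\s_1$ is isomorphic to $\mathcal A$. It is irreducible under $\s_0$, since a submodule generates an ideal whose top part is that submodule. The elements of $\s_0$ that carry colour or hypercharge annihilate $\s_1$. The $T_3$ components of triplets act by multiplication in $\mathcal A$. The $(1,1)_0$ elements act by derivations of $\mathcal A$, and these vanish on projectors. So each minimal projector spans a submodule. It follows that $\mathcal A=\mathbb C\Pi$ for one projector $\Pi$.

{\it Step 3: there is at most one boson of each hypercharge.} Now $P(X,X')=\langle X,X'\rangle\Pi$, and this Hermitian form is positive definite by Lemma~\ref{norms}. If $X,X'$ were orthonormal, (\ref{rel1}) and (\ref{rel2}) would give
\[
b=b\Pi=ba'a'^\dagger=b'aa'^\dagger=0 ,
\]
a contradiction.

Normalize the boson so that $aa^\dagger=b^\dagger b=\Pi$. For a root component $X_\alpha$, the element $[[X_\alpha,X_\alpha^\dagger],X_\alpha]=2X_\alpha X_\alpha^\dagger X_\alpha$ has the same SM weight as $X_\alpha$, so it is a multiple of $X_\alpha$. The block $a$ fixes the multiple, and then $cc^\dagger c=c$. Thus $a,b,c$ are partial isometries, of equal rank by Lemma~\ref{norms}. In suitable bases they are unit matrices between flavour subspaces of this dimension. Therefore $X$ and $X^\dagger$ generate ordinary or flipped $su(5)$, acting on copies of $10+\bar5$. If only one hypercharge occurs, this is $\s$.

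{\it Step 4: both hypercharges occur.} Let $X$ be the $(3,2)_{-5/6}$ boson and $\tilde X$ the $(3,2)_{1/6}$ boson. The two $su(5)$ algebras share the unique octet, so $bb^\dagger=\tilde c^\dagger\tilde c$ and $c^\dagger c=\tilde b\tilde b^\dagger$. The $Q\to l$ block of $[X_\alpha,\tilde X_\beta]$ is
\[
t_\alpha\tilde t_\beta\otimes c\tilde b-\tilde t_\beta t_\alpha\otimes\tilde cb .
\]
The operators $t_\alpha\tilde t_\beta$ span ${\rm Hom}(R_Q,R_l)$. As in Step 1, the absence of $(\bar3,3)$ gives $c\tilde b=\tilde cb$. Carry an orthonormal basis of $\Pi F_Q$ to the other five flavour spaces by $a^\dagger$, $\tilde a^\dagger$, $b$, $\tilde b$ and $c\tilde b$. All six flavour matrices become unit matrices. Hence $\s=so(10)$, acting on copies of the $16$.

In all three cases, on the states moved by $\s$, every SM generator acts as an element of $\s$ plus a constant on each isotypic component. For any other simple ideal $\s'$ of $\g_v$, the commutators of $\s'$ with the SM therefore vanish on these states. They generate $\s'$, so $\s'$ acts trivially there. This proves (U).

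\subsection{Colour, weak and hypercharge ideals}
The remaining simple ideals have no $(3,2)$ bosons, so each remaining multiplet is purely left or purely right. A multiplet is a tensor product of representations of the simple ideals. At most one factor carries colour, since otherwise a colour representation of dimension at least 6 would appear. Likewise at most one factor carries isospin. Recall that a simple algebra is faithful in every non-trivial representation.

{\it Colour ideals.} Suppose that $su(3)_c$ has a non-zero component in $\s$. By Lemma~\ref{norms}, $\s$ acts non-trivially on both left and right species. A triplet acts trivially on right species, so $\s$ contains none.

Let $W=(\mathbb C^3\otimes F)\oplus F'$ be a non-trivial irreducible representation of $\s$ in a left multiplet. We use the coordinate argument familiar from root-graded Lie algebras \cite{BM}. Let $v_i$ be a basis of $\mathbb C^3$ and $E_{ij}$ the matrix units. The subspaces of $\s$ with non-zero colour weight are $E_{ij}\otimes O$ ($i\ne j$), $v_i\otimes Z$ and $v_i^*\otimes Z'$, where
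\[
O\subset{\rm End}\,F,\qquad Z\subset{\rm Hom}(F',F),\qquad Z'\subset{\rm Hom}(F,F').
\]
They generate a non-zero ideal, hence all of $\s$. Their commutators show that $OO\subset O$, $OZ\subset Z$, $Z'O\subset Z'$ and $ZZ'\subset O$. Therefore
\[
({\rm End}\,\mathbb C^3\otimes O)\oplus(\mathbb C^3\otimes Z)\oplus(\mathbb C^{3*}\otimes Z')\oplus{\rm span}\,Z'Z
\]
is an associative algebra containing $\s$. By Burnside's theorem it is ${\rm End}\,W$. So $O,Z,Z'$ are the full spaces of matrices and $\s=sl(W)$, that is, $su(3p+q)$ with $p=\dim F$ and $q=\dim F'$.

The same argument applies to every non-trivial irreducible representation of $\s$ in $V$. Each is therefore $W$ or $W^*$, and colour shows that it is $W$ on the left and $W^*$ on the right. In $W$ the hypercharge of the triplets exceeds that of the colour singlets by $2/3$. So $W^*$ is $pu+q\nu$ or $pd+qe$. Lemma~\ref{norms}, applied to the colour component of $\s$, says that $\s$ acts on equal numbers of $Q$, $u$ and $d$. This proves (C).

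{\it Weak ideals.} Suppose that $\s$ has no colour component but has an isospin component. It contains a triplet, so it acts trivially on right species. On each of its non-trivial representations $U$, isospin acts as a sum of doublets, and (\ref{list}) applies. The spectrum of $T_3$ is symmetric, which gives $h=2r$ in the first row. An orthogonal representation contains an even number of doublets, which makes $r$ even in the third row. In the last row isospin is $so(3)\subset so(h)$. This proves (L).

{\it Hypercharge ideals.} Otherwise $\s$ commutes with colour and isospin but not with $Y$. It contains a $(1,1)_1$ boson, so it acts trivially on left species. On right states of given colour, $Y$ takes only two values, which differ by 1. Hence $Y_\s$ has two such eigenvalues in each non-trivial $U$, and at most one hypercharge ideal acts on a multiplet. This proves (R) and the stated form of the multiplets.

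{\it Anomalies.} A simple algebra is traceless in every representation. So the only possible anomalies of $\g_v$ are $\s^3$, $Y_0\s^2$ and $Y_0^3$. The first vanishes for the kinds (U) and (C). For (L) and (R) it gives the second equation in (\ref{cond}).

The form $\Tr Y_0XX'$ on $\s$ is a multiple of the Killing form. Once $\s^3$ vanishes, it is therefore enough to test $\Tr Y\{X,X^\dagger\}=0$ on one non-zero $X\in\s$. For (U) and (C) take a gluon generator. The trace is proportional to $2\cdot\frac16-\frac23+\frac13=0$. For (L) take the isospin raising generator, and for (R) a $(1,1)_1$ boson. The trace is then $\pm\sum_U(P_U-L_U)\Tr_UX^\dagger X$, which gives the first equation in (\ref{cond}).

Finally, when these anomalies vanish, $\Tr Y_0^3=\Tr Y^3=0$. Thus (\ref{cond}) is necessary and sufficient, and Theorem~\ref{class} is proved. $\square$

\section{Limitation on the number of dark matter partners}
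\label{Section4}
We now prove Theorem~\ref{main}. The first two steps hold for all $N\le3$.

{\it Hypercharge ideals for $N\le3$.} By (\ref{cond}), each hypercharge ideal acts on some quarks. It acts on at most three $u$ and three $d$. In (\ref{list}) this leaves $sp(2)$, $sp(4)$, $sp(6)$ and $su(h)$ with $3\le h\le6$, where $r=1$ requires $h\le4$. A symplectic ideal has a single $U$, with levels of equal size, and $P_U=L_U$.

For $su(4)$ with $r=1$, the representations $4,6,\bar4$ have $I=1,2,1$ and $A=1,0,-1$. The quarks can fill only one of them. If it is $4$ or $\bar4$, the leptons also fill one $4$ or $\bar4$, and the cubic anomaly is non-zero. If it is $6$, the leptons fill $6$ or $4+\bar4$. The latter needs four $e$. So again there is a single $U$, with equal levels and $P_U=L_U$.

In the other unitary cases only $h$ and $\bar h$ occur, with multiplicities $P,L$ and $P',L'$. Then
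\[
P+P'=L+L',\qquad 3(P-P')=L'-L,\qquad h(P+P')\le6 .
\]
The only non-zero solution is $h=3$, $P=P'=L=L'=1$. This ideal acts on three $u$ and three $d$. Then $N=3$, there is no unifying ideal and no other hypercharge ideal, and every $W^*$ is acted on by $su(3)$. All partners lie in the colourless $3+\bar3$, so $k=3$. We set this case aside.

{\it Counting.} Let $r_5$, $r_F$, $r_{10}$ be the total numbers of copies for the three kinds of unifying ideals. Let the colour ideals have parameters $p_i,q_i,m_i$. Counting $Q$ and $l$ gives
\begin{equation}
N_c:=\sum_ip_im_i=N-r_5-r_F-r_{10},\qquad N_l:=\sum_iq_im_i\le N_c .
\label{count}
\end{equation}
Let $m_i'\le m_i$ be the number of copies of $p_iu+q_i\nu$ on which some hypercharge ideal acts. Let $k'$ be the number of singlets in multiplets $U_R$ without a factor $W^*$. These multiplets also contain $k'$ states $e$. Each hypercharge ideal acts on equal numbers of $u$ and $\nu$, so
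\begin{equation}
k'=\sum_i(p_i-q_i)m_i',\qquad k=r_F+r_{10}+N_l+k' .
\label{k}
\end{equation}
Counting $e$ gives $r_5+r_{10}+N_l+k'\le N$. We obtain two bounds:
\begin{equation}
k\le N-r_5+r_F,\qquad k\le r_F+r_{10}+\sum_im_i\max(p_i,q_i).
\label{bounds}
\end{equation}
If there is at most one colour ideal, then $q\le p$ by (\ref{count}), and the second bound gives $k\le N$. Otherwise $N_c\ge2$, so $r_F\le N-2$, and the first bound gives $k\le2N-2$. Hence $k\le N$ for $N\le2$, and $k\le4$ for $N=3$. This proves (a).

{\it The case of equality.} If $k=4$, then $r_F=1$, $r_5=r_{10}=0$, and there are two colour ideals, each with $p_i=m_i=1$. The second bound in (\ref{bounds}) and $q_1+q_2\le2$ force $(q_1,q_2)=(0,2)$. These ideals are $SU(3)'$ and $SU(5)_C$.

By (\ref{k}), $1=k'=m_1'-m_2'$, so $m_1'=1$ and $m_2'=0$. There is thus one hypercharge ideal. It is $su(2)$, acting on the $u,d$ of $SU(3)'$ and on one pair $(e,\nu)$.

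All lepton doublets are now used. The two remaining left multiplets are $W_1\otimes2$ and $W_2\otimes2$. They contribute $+1$ and $-1$ to $P-L$, so they must be doublets of the same $su(2)$. This is the system (\ref{model}), which was checked to be admissible in Section~\ref{Section2}.

Let $n=4$. The eight multiplets (\ref{model}) are inequivalent, so by Schur's lemma $\g$ can exceed $\g_v$ only by central generators. Cancellation of the five mixed anomalies fixes the charges of a central generator to be
\[
\begin{array}{c@{\qquad}c}
x&-3x\\ -3y/5& y\\ 3y/5-t&-y\\ 3y/5+t&3y
\end{array}
\]
in the layout of (\ref{model}). Its cubic anomaly vanishes when
\[
(5x)^3=(3y+t)^3+(3y-t)^3 .
\]
This is the Fermat cubic, which also appears for the hypercharges of one SM family \cite{LT}. A second central generator would give a projective line on it. A smooth plane cubic contains no line, so $\g=\g_v$. This proves (b).

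{\it Exclusion of $SO(10)_X$.} Let $V'$ be the sum of the $\g_v$-isotypic components that contain lepton doublets. It is $\g$-invariant. A space that is irreducible under a subalgebra of $\g$ and contains an active neutrino meets $V'$, so it lies in $V'$. By Theorem~\ref{class}, the only multiplet containing both $l$ and $\nu$ is the $16$ of a unifying $so(10)$. So $V'$ contains at most three singlets. The four new states of Ref.~\cite{Khruschov} are treated there as sterile neutrinos, so they are singlets. The argument does not depend on how colour is assigned to the quarks of that model. This proves (c). $\square$

\medskip
Three remarks show the role of the assumptions.

First, let $\g$ be semisimple, with any $N$ and $n$. Then $Y$ is traceless on every multiplet. This excludes flipped $su(5)$ and leaves, besides (U) and trivial singlets, only $W\otimes U_L$ and $W^*\otimes U_R$, with $p=q$ and equal levels. Theorem~\ref{class} then describes all semisimple visible algebras, and $k=N-r_5\le N$. Its three-family cases include the algebras $su(12)\oplus su(2)^2$ and $su(4)\oplus sp(6)^2$ of Ref.~\cite{AGT}. A fourth partner always requires $Y_0\neq0$.

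Second, $k/N$ is unbounded when $N$ grows. For $j\ge1$ take the ordinary colour and weak ideals and the hypercharge ideal $su(3j+2)$ with $r=1$. Put one set of quarks in $\Lambda^{2j+1}$, for which $I=\binom{3j}{2j}$ and $A=-I/3$, and put the leptons in $I$ fundamentals. Then (\ref{cond}) holds, through a cancellation between quarks and leptons like that of the 3-3-1 models \cite{331}. The multiplets fit into $N=\binom{3j+1}{2j}$ families, and $k=(3j+1)I=(j+1)N$.

Third, the absence of new charged fermions is essential. With one additional vector-like lepton $E^+,E^-$, the real representation $(E^+,E^-,\nu_1,\dots,\nu_n)$ of $so(n+2)$ is free of anomalies for every $n$.

\section{Masses and parameters of mixing for dark matter particles}
\label{Section5}
The symmetry $G$ divides the four partners into $n_F$, $n_R$ and the doublet $(n_1,n_2)$ of $SU(2)_H$. This is the $(3+1+1+2)$ grouping assumed in Ref.~\cite{Khruschov}, and here it follows from (\ref{anom}) and $k=4$.

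The mass values are not fixed by the symmetry. Any Majorana matrix of the singlets is an SM-invariant element of ${\rm Sym}^2V^*$. It can therefore be the vacuum value of scalars with renormalizable Yukawa couplings. The same space contains the doublets needed for arbitrary Dirac masses. Thus the illustrative values of Ref.~\cite{Khruschov} (about 1~eV, 10~keV and twice 1~GeV) can be used as input, but they are not predictions.

The mixing parameters obey exact limitations. Let $\nu_i$, $i=1,\dots,n+3$, be the neutral mass states, and let $U'$ be their unitary mixing matrix. Put $\theta_i^2=\sum_{\alpha=e,\mu,\tau}|U'_{\alpha i}|^2$. The singlet parts $\xi_i\in F_\nu$ of these states satisfy $\|\xi_i\|^2=1-\theta_i^2$ and $\sum_i\xi_i\xi_i^\dagger=1$.

By Lemma~\ref{bosons}, gauge transitions between singlets and standard particles are carried only by $(1,1)_1$, $(3,1)_{2/3}$ and $(3,2)_{1/6}$ bosons. For such a boson $X$, let $g_X^2=\Tr x^\dagger x$ for any of its transitions between standard particles. Let $g_{Xi}^2$ be the squared coupling of $\nu_i$ through its singlet part, summed over the flavours of the other fermion. Lemma~\ref{norms} gives, in every admissible theory,
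\begin{equation}
\sum_ig_{Xi}^2=g_X^2,\qquad g_{Xi}^2\le(1-\theta_i^2)\,g_X^2 .
\label{sum}
\end{equation}
These relations hold for every linear combination of bosons of one type, and so for their mass states before electroweak breaking. No choice of flavour mixing can remove the couplings of such a boson among standard particles while keeping its couplings to dark matter.

In the model (\ref{model}) there are four such bosons: the $(3,2)_{1/6}$ of $SU(5)_F$, the charged boson of $SU(2)_R$ and two leptoquarks of $SU(5)_C$. They couple to $n_F$, $n_R$, $n_1$ and $n_2$ respectively, so that the ratios $g_{Xi}^2/g_X^2$ are $|U'_{Fi}|^2$, $|U'_{Ri}|^2$, $|U'_{1i}|^2$ and $|U'_{2i}|^2$. For $n=4$ unitarity then gives
\begin{equation}
\sum_X\frac{g_{Xi}^2}{g_X^2}=1-\theta_i^2,\qquad
\max_X\frac{g_{Xi}^2}{g_X^2}\ge\frac{1-\theta_i^2}{4}.
\label{lower}
\end{equation}
Hence each of the four dark mass states has an unsuppressed gauge vertex with a quark or a charged lepton, whatever its mixing with active neutrinos. The corresponding transitions are small only because the bosons are heavy or the gauge couplings are weak.

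\section{Conclusions}
\label{Section6}
The visible part of an anomaly-free gauge algebra has been classified for any number of standard families and neutral fermions, with abelian factors allowed. For three families, at most four neutral fermions can be partners of quarks and leptons. The $SO(10)_X$ assignment of four such particles is inconsistent. The same particle content is realized by the group (\ref{G}) with the multiplets (\ref{model}), and by no other gauge algebra. Three is also the smallest number of families for which there can be more partners than families. The transitions between standard and dark matter particles obey the sum rules (\ref{sum}) and (\ref{lower}).

The anomaly equations of additional horizontal or hidden symmetries have not been solved in general, and they do not affect the number of partners. A scalar potential for the chain (\ref{chain}), a fit of the fermion masses and the cosmological abundance of the dark particles remain to be worked out.

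\begin{thebibliography}{99}
\bibitem{PS} J.C. Pati and A. Salam, Phys. Rev. D {\bf 10}, 275 (1974).
\bibitem{Fritzsch} H. Fritzsch and P. Minkowski, Ann. Phys. {\bf 93}, 193 (1975).
\bibitem{Georgi} H. Georgi, AIP Conf. Proc. {\bf 23}, 575 (1975).
\bibitem{flipped} A. De R\'ujula, H. Georgi and S.L. Glashow, Phys. Rev. Lett. {\bf 45}, 413 (1980); S.M. Barr, Phys. Lett. B {\bf 112}, 219 (1982).
\bibitem{Khruschov} V.V. Khruschov, arXiv:1609.01858.
\bibitem{AGT} B.C. Allanach, B. Gripaios and J. Tooby-Smith, arXiv:2104.14555.
\bibitem{GRT} A. Gomes, M. Ruhdorfer and J. Tooby-Smith, arXiv:2306.16439.
\bibitem{DT} J. Davighi and J. Tooby-Smith, arXiv:2201.07245.
\bibitem{U1} B.C. Allanach, B. Gripaios and J. Tooby-Smith, Phys. Rev. Lett. {\bf 125}, 161601 (2020); arXiv:1912.10022.
\bibitem{Witten} E. Witten, Phys. Lett. B {\bf 117}, 324 (1982).
\bibitem{Satake} I. Satake, Amer. J. Math. {\bf 87}, 425 (1965).
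\bibitem{Deligne} P. Deligne, Proc. Symp. Pure Math. {\bf 33}, part 2, 247 (1979), Sec.~1.3.
\bibitem{BM} S. Berman and R.V. Moody, Invent. Math. {\bf 108}, 323 (1992).
\bibitem{LT} N. Lohitsiri and D. Tong, SciPost Phys. {\bf 8}, 009 (2020).
\bibitem{331} F. Pisano and V. Pleitez, Phys. Rev. D {\bf 46}, 410 (1992); P.H. Frampton, Phys. Rev. Lett. {\bf 69}, 2889 (1992).
\end{thebibliography}

\end{document}
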